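# Exact trap-size scaling of two-dimensional bosonic gases at Berezinskii-Kosterlitz-Thouless transitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the trap-size scaling limit of two-dimensional bosonic gases at the Berezinskii-Kosterlitz-Thouless (BKT) transition. Its logarithmic exponent $\kappa$ and its scaling functions have so far been estimated from simulations. Using the BKT renormalization group, we show that the critical part of a large trap is a disc with a sharp, free edge. For a thermal perturbation growing as $r^q$ we derive $\kappa=2/q$, and we obtain the one-particle correlation function in closed form, including its amplitude, throughout the critical window. The solution changes the accepted behavior of the trap correlation length in two regimes. Its logarithm is absent for hard-core bosons above half filling, while a logarithm with $\kappa=1/q$ is present in the superfluid phase. For the inhomogeneous XY model we also prove two theorems. The first deduces the position and sharpness of the edge from the essential singularity of the homogeneous model. The second shows that the trap correlation length is not proportional to the trap size at any positive temperature.

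## I. Introduction

Two-dimensional (2D) systems with a U(1) symmetry pass from a normal phase to a phase with quasi-long-range order (QLRO) through a BKT transition [1]. In cold atomic gases the transition is observed in a confining potential [2]. A standard model is the Bose-Hubbard (BH) Hamiltonian

$$
H=-\frac12\sum_{\langle xy\rangle}(b_x^\dagger b_y+b_y^\dagger b_x)+\frac U2\sum_x n_x(n_x-1)-\sum_x\left[\mu-(|x|/\ell)^p\right]n_x, \tag{1}
$$

where $\ell$ is the trap size. Its classical counterpart is the square-lattice XY model with Boltzmann weight

$$
\exp\Big[\sum_{e=\langle xy\rangle}\beta_e\cos(\theta_x-\theta_y)\Big],\qquad \beta_e=\frac{\beta}{1+(r_e/\ell)^q}, \tag{2}
$$

where $r_e$ is the distance of the midpoint of the bond $e$ from the origin. The exponents $p$ and $q$ are positive even integers.

The limit $\ell\to\infty$ is described by trap-size scaling (TSS) [3]. Pelissetto and Vicari [4] argued from the renormalization group (RG) that, at the BKT point, the correlation between the center of the trap and a point $x$ has the form

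$$
G_0(x)\approx\ell^{-1/4}(\ln\ell)^{1/8+\kappa/4}\,\mathcal G\big[x(\ln\ell)^\kappa/\ell\big]. \tag{3}
$$

Their simulations of model (2) suggested $\kappa=2/q$. Ceccarelli, Nespolo, Pelissetto and Vicari [5] argued that the hard-core BH model corresponds to $q=p$ for $\mu<0$ and to $q=2p$ for $\mu=0$. They checked the second correspondence by quantum Monte Carlo with $\ell\le32$. The function $\mathcal G$ was determined only numerically. For the QLRO phase, Refs. [5,6] state that the trap correlation length $\xi_t$ is proportional to $\ell$.

Two later developments are relevant. Boettcher and Holzmann [7] solved the vortex-free spin-wave theory in a Thomas-Fermi profile, leaving the transition itself open. For the homogeneous XY model, recent preprints prove the critical logarithm [8] and the essential singularity [9]. We know of no calculation of $\mathcal G$ at the transition.

In this paper we compute it. Define $R$ and $\lambda$ by

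$$
R=\ell\left(\frac{\pi^2}{a\lambda^2}\right)^{1/q},\qquad \lambda=\ln R+\tfrac12\ln\ln R, \tag{4}
$$

where $a$ is a constant of the homogeneous system, see Eq. (9). At the BKT point, with $z=|x|/R$, we find

$$
G_0(x)\approx B\,\frac{\lambda^{1/8}}{|x|^{1/4}}\,(1-z^2)^{1/8}\left[\frac{\sin(\pi z^{q/2})}{\pi z^{q/2}}\right]^{1/16} \tag{5}
$$

for $0<z<1$. The scaling function vanishes for $z>1$. Here $B$ is the amplitude of the homogeneous critical correlation, so the trap introduces no free parameter.

The results are of two kinds. Those of Secs. II and III are RG calculations. They are asymptotically exact within BKT theory, under the assumptions stated in Sec. II A, but they are not mathematical theorems. Those of Sec. IV are theorems on the lattice model (2). We report no simulations, and we do not revise the critical temperature of Ref. [5].

Section II solves the RG flow in the trap and locates the edge. Section III derives the scaling functions and their consequences. Section IV presents the theorems, and Sec. V concludes. The appendices contain the error estimates and the proofs.

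## II. RG flow in a trap

### A. Observables and assumptions

Let $G(x,y)$ denote $\langle b_x^\dagger b_y\rangle$ or $\langle\cos(\theta_x-\theta_y)\rangle$, and let $G_0(x)=G(0,x)$. As in Ref. [5], we define

$$
\chi_t=\sum_xG_0(x),\qquad \xi_t^2=\frac1{4\chi_t}\sum_x|x|^2G_0(x). \tag{6}
$$

Our first assumption is the BKT theory of the homogeneous system. The fixed point is the Gaussian action $\frac K2\int(\nabla\theta)^2$ with $K=2/\pi$. There are two marginal couplings. To lowest order, the stiffness is $K(1+v/2)$ and the vortex fugacity is $u/4\pi$. At length scale $e^l$ they obey [4,10]

$$
\frac{du}{dl}=-uv,\qquad \frac{dv}{dl}=-u^2[1+vf(v^2)],\qquad f(0)=\tfrac32. \tag{7}
$$

Each field in $G$ acquires a factor $Z$, with

$$
\frac{d\ln Z}{dl}=-\frac18+\frac v{16}+O(u^2,v^2). \tag{8}
$$

The flow conserves $Q=u^2-F(v)$, where $F(0)=0$ and $F'=2v/(1+vf)$. The invariant $Q$ is a smooth function of the microscopic parameters. It vanishes linearly on the transition line and is positive in the normal phase. At $Q=0$ the correlation function behaves as $Br^{-1/4}(\ln r)^{1/8}$, which defines $B$.

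Our second assumption is that the RG transformation is local. Slowly varying couplings then obey Eqs. (7) and (8) point by point, up to terms containing $e^l\nabla u$, $e^l\nabla v$ and higher derivatives. These terms cannot generate the dimension-one operator $\nabla\theta$, because both models are invariant under $\theta\to-\theta$. They are small as long as $e^l$ is below the distance over which the running couplings change. Operators that are irrelevant in the bulk give corrections decaying as powers of $\ell$, and we drop them.

### B. Local flow

Near the center of the trap,

$$
Q(r)=Q_0+a\,(r/\ell)^q+\ldots, \tag{9}
$$

where $Q_0\propto T-T_c$. We take $a>0$ for the moment. With $R$ and $\lambda$ given by Eq. (4), we keep $z=x/R$ and $t=Q_0\lambda^2/\pi^2$ fixed as $\ell\to\infty$. From now on $z$ is a complex coordinate. Then

$$
Q=\frac{\pi^2}{\lambda^2}\,s(z)+O(\lambda^{-4}),\qquad s(z)=t+|z|^q. \tag{10}
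$$

The solution of Eqs. (7) and (8), derived in Appendix A, is

$$
u=\frac{\sqrt Q}{\sin(\sqrt Q\,\omega)},\qquad v+O(v^2)=\sqrt Q\cot(\sqrt Q\,\omega),\qquad \omega=l-\tfrac12\ln u+O(1), \tag{11}
$$

$$
Z=Z_0\,e^{-l/8}u^{-1/16}\left[1+O(v)+O(1/\lambda)\right], \tag{12}
$$

where $Z_0$ does not depend on position. At leading order these trajectories are familiar from homogeneous systems [1,10,11]. For $Q>0$ the flow reaches the normal phase at the local correlation length $\xi$, with

$$
\ln\xi=\pi/\sqrt Q+O(1)=\lambda/\sqrt s+O(1). \tag{13}
$$

Stop the flow at $e^l=\epsilon R$, with $\epsilon$ small and fixed. Wherever $s<1$, Eq. (11) gives $\omega=\lambda+O(1)$. Hence

$$
u=\frac{1+O(1/\lambda)}{\lambda\,h(s)},\qquad v=O(1/\lambda),\qquad h(s)\equiv\frac{\sin\pi\sqrt s}{\pi\sqrt s}. \tag{14}
$$

The function $h$ is entire, so Eq. (14) also covers $s\le0$. The running couplings vary over distances of order $R$. The derivative terms accumulated up to the scale $\epsilon R$ are therefore at most $O(1/\lambda)$.

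Both couplings tend to zero throughout the region $s<1$, so the effective theory there is the critical Gaussian one. However, the ratio of the values of $u$ at two points has a nontrivial limit. It enters the correlation function through Eq. (12).

### C. The edge of the critical region

Let $t<1$, and define $\rho$ by $s(\rho)=1$, so that $\rho=(1-t)^{1/q}$. Equation (13) shows that $\xi/R$ vanishes as a power of $R$ for every fixed $|z|>\rho$. Near $r=\rho R$ it gives

$$
\ln\xi(r)=\lambda-\frac{r-\rho R}{w}+O(1),\qquad w=\frac{2R}{\lambda\,s'(\rho)}. \tag{15}
$$

Thus $\xi$ changes by a factor $e$ over a distance $w\ll R$. As in other transitions driven by a gradient [12], the local description fails where $\xi$ equals its own scale of variation. This happens at the radius $r_*$ where $\xi(r_*)=w$. Since $\ln w=\lambda-\frac32\ln\lambda+O(1)$,

$$
r_*=\rho R+\tfrac32\,w\ln\lambda+O(w). \tag{16}
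$$

The local description holds on both sides of this circle. At a distance $d\gg w$ outside it, the flow reaches the normal phase at a scale $\xi\ll w$, before derivative terms matter. At a distance $d$ inside it, with $w\ll d\ll R$, Eq. (11) gives $1/u\approx\ln(\xi/d)\approx d/w$ at the scale $e^l=d$. Therefore

$$
u\approx-v\approx w/d\ll1. \tag{17}
$$

These couplings vary on the scale $d$, as required. Strong coupling and inhomogeneity thus coexist only in a layer of width $O(w)$. Since $w/R=O(1/\lambda)$, the layer becomes a line in the TSS limit.

Symmetry fixes the boundary condition on this line. The exterior is a U(1)-symmetric phase with short-range correlations. Integrating it out, together with the layer, gives a boundary action that is local on scales larger than $w$. The U(1) symmetry excludes the terms $\cos n\theta$, and the symmetry $\theta\to-\theta$ excludes terms linear in $\nabla\theta$. The first allowed term is $\oint(\partial_\parallel\theta)^2$. Its coefficient is a length of order $w$, so its effect is $O(w/R)$. The phase therefore obeys the free boundary condition $\partial_n\theta=0$: no supercurrent enters the normal gas.

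The slowly decaying couplings (17) also act on the edge. In Appendix B we show that they move it inward by $\frac32w\ln\lambda+O(w)$. This cancels the logarithm in Eq. (16), and the effective radius is

$$
r_{\rm eff}=\rho R\,[1+O(1/\lambda)]. \tag{18}
$$

With the definition (4) of $\lambda$, there are consequently no corrections of order $\ln\lambda/\lambda$.

## III. BKT critical behavior in a trap

### A. Scaling function

The Gaussian covariance on a disc of radius $\rho$ with a free edge follows from the method of images [13]:

$$
\mathcal N(z,z')=-\frac1{2\pi K}\ln\left(|z-z'|\,|\rho^2-z\bar z'|\right). \tag{19}
$$

Terms that depend on a single argument have been omitted, since they cancel in phase differences. At coincident points $|z-z'|$ is replaced by the cutoff $\epsilon$. Using $2\pi K=4$, we obtain

$$
\big\langle e^{i\theta(z)-i\theta(z')}\big\rangle\propto\frac{\epsilon^{1/4}}{|z-z'|^{1/4}}\left[\frac{(\rho^2-|z|^2)(\rho^2-|z'|^2)}{|\rho^2-z\bar z'|^2}\right]^{1/8}. \tag{20}
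$$

By Eqs. (12) and (14), each field also carries a factor $Z_0(\epsilon R)^{-1/8}[\lambda h(s)]^{1/16}$. The cutoff $\epsilon$ cancels in the product. The same calculation with $s\equiv0$ and no edge describes the homogeneous critical system, so the overall constant is $B$. We arrive at our main result:

$$
G(Rz,Rz')=B\,R^{-1/4}\lambda^{1/8}\left[\mathcal G(z,z')+O(1/\lambda)\right], \tag{21}
$$

$$
\mathcal G(z,z')=\frac{\left[h(s(z))\,h(s(z'))\right]^{1/16}}{|z-z'|^{1/4}}\left[\frac{(\rho^2-|z|^2)(\rho^2-|z'|^2)}{|\rho^2-z\bar z'|^2}\right]^{1/8}. \tag{22}
$$

This holds for fixed distinct points inside the disc. If either point lies outside, $\mathcal G=0$.

For $t=0$ and $z'=0$ we obtain Eq. (5). Since $\lambda/\ln\ell\to1$, it has the form (3) with

$$
\kappa=2/q. \tag{23}
$$

The scaling function vanishes at the edge as $(\rho-|z|)^{3/16}$, for every $q$ and $t$. The free boundary contributes $1/8$ to this exponent, and the marginal flow contributes $1/16$.

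Two limits provide checks. For $z'\to z$, Eq. (22) reduces to the homogeneous near-critical correlation function at the local value of $Q$. For $t=0$ and $q\to\infty$, it reduces to that of a critical disc with open boundaries.

### B. Trap susceptibility and correlation length

At $t=0$, integration of Eq. (5) gives

$$
\chi_t\approx\pi\mathcal I_0\,B\,R^{7/4}\lambda^{1/8},\qquad \xi_t\approx\frac R2\sqrt{\mathcal I_1/\mathcal I_0}, \tag{24}
$$

$$
\mathcal I_k=\int_0^1dy\;y^{k-1/8}(1-y)^{1/8}\,h(y^{q/2})^{1/16}. \tag{25}
$$

The edge layer and the microscopic neighborhood of the origin do not contribute in the limit. The representation $h(s)=(1-s)\exp\{-\sum_{n\ge1}[\zeta(2n)-1]s^n/n\}$ reduces the integrals to rapidly convergent sums of Beta functions. The resulting universal numbers are:

| $q$ | $\kappa$ | $\xi_t/R$ | $\pi\mathcal I_0$ |
|---|---|---|---|
| 2 | 1 | 0.324 | 3.01 |
| 4 | 1/2 | 0.326 | 3.10 |

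### C. Dependence on the chemical potential

Consider the hard-core BH model in a harmonic trap. Close to the transition line, $Q(r)\approx\alpha[T-T_c(\mu-r^2/\ell^2)]$ with $\alpha>0$. The line is symmetric, with a maximum $T_c(\mu)=T_c(0)-c\mu^2+O(\mu^4)$. For $\mu<0$ we thus have $q=2$ and $a=\alpha T_c'(\mu)$. For $\mu=0$ we have $q=4$ and $a=\alpha c$. These are the correspondences of Ref. [5], and Eq. (22) supplies both scaling functions.

It also gives the crossover between them, because the derivation used only that $\{s<1\}$ is a disc with $s'(\rho)>0$. Define $R$ with $q=4$ and $a=\alpha c$, and keep $\hat\mu=\mu\lambda\sqrt{\alpha c}/\pi$ fixed. At $T=T_c(\mu)$, Eqs. (21) and (22) hold with

$$
s(z)=|z|^4-2\hat\mu|z|^2,\qquad \rho^2=\hat\mu+\sqrt{1+\hat\mu^2}. \tag{26}
$$

The exponent $\kappa=1/2$ therefore governs a window $|\mu|\lesssim1/\ln\ell$. The case $q=2$ is recovered for $\hat\mu\to-\infty$.

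At fixed $\mu>0$ and $T=T_c(\mu)$, we have $q=2$ and $a<0$. Defining $R$ with $|a|$, we get $s=-|z|^2$. There is no edge at finite $z$, and

$$
\mathcal G(z,0)=|z|^{-1/4}\left[\frac{\sinh\pi|z|}{\pi|z|}\right]^{1/16}. \tag{27}
$$

Reference [5] anticipated that the scaling function depends on the sign of $\mu$. Equation (27) shows that it is not even integrable. It has a minimum where $\pi|z|\coth\pi|z|=5$, and grows exponentially beyond it. The sums (6) are then dominated by $r\sim\ell$.

At such distances the gas is locally in the QLRO phase, with an exponent $\eta(r)<1/4$. On flowing to a scale of order $\ell$, the field at $r$ acquires a factor of order $\ell^{-\eta(r)/2}$. The field at the center acquires $\ell^{-1/8}(\ln\ell)^{1/16}$. The remaining Gaussian average is a finite function of $r/\ell$. In particular, the excess stiffness near the center is $O(r/\ell)$, so it produces no further logarithm. Hence

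$$
G_0(x)\sim\ell^{-1/8-\eta(r)/2}(\ln\ell)^{1/16}. \tag{28}
$$

Suppose that $\eta(r)$ has a unique, nondegenerate minimum $\eta_m$ at $r_m$. The sums concentrate on a ring of width $\ell/\sqrt{\ln\ell}$ around $r_m$, and Laplace's method gives

$$
\xi_t\approx r_m/2,\qquad \chi_t\sim\ell^{15/8-\eta_m/2}(\ln\ell)^{-7/16}. \tag{29}
$$

If the stiffness is largest at half filling, then $r_m=\sqrt\mu\,\ell$. As a check, the limit $\hat\mu\to+\infty$ of Eqs. (22) and (26) gives the same ring and the same power $-7/16$. The law $\xi_t\sim\ell/\ln\ell$ thus does not extend to $\mu>0$.

### D. The QLRO phase

Fix $T<T_c$, and let $\eta(r)=\eta+\eta_1(r/\ell)^q+\ldots$ with $\eta_1>0$. For $1\ll r\ll\ell$ we run the flow up to the scale $r$. The two fields acquire the factors $r^{-\eta/2}$ and $r^{-\eta(r)/2}$. This averaging of exponents was found in spin-wave theory in Ref. [7]. The remaining Gaussian average tends to its homogeneous value as $r/\ell\to0$. For $r$ of order $\ell(\ln\ell)^{-1/q}$ we obtain

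$$
G_0(x)\propto r^{-\eta}\exp\left[-\tfrac12\eta_1(r/\ell)^q\ln\ell\right], \tag{30}
$$

and therefore

$$
\xi_t\approx\frac\ell2\left[\frac{\Gamma\big((4-\eta)/q\big)}{\Gamma\big((2-\eta)/q\big)}\right]^{1/2}\left(\frac{2}{\eta_1\ln\ell}\right)^{1/q}. \tag{31}
$$

The QLRO phase thus has $\kappa=1/q$, instead of the value $\kappa=0$ of Refs. [5,6].

This result matches Eq. (22). For $t\to-\infty$ we have $\mathcal G(z,0)\propto|z|^{-1/4}\exp[-\pi|z|^q/(32\sqrt{|t|})]$. This is Eq. (30) with the near-critical exponent $\eta(r)=\frac14-\frac18\sqrt{-Q(r)}$.

## IV. Rigorous results for the inhomogeneous XY model

We now establish two of these predictions without the assumptions of Sec. II A. Infinite-volume correlations are defined as limits over boxes with free boundaries.

Let $G_\beta(x)$ be the correlation function of the homogeneous model, and let $m(\beta)=-\lim_{n\to\infty}n^{-1}\ln G_\beta(ne_1)$, with $e_1=(1,0)$. Set $\beta_c=\inf\{\beta:m(\beta)=0\}$. The main theorem of Ref. [9] states that

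$$
\lim_{\beta\uparrow\beta_c}\sqrt{\beta_c-\beta}\;\ln\frac1{m(\beta)}=A\in(0,\infty). \tag{32}
$$

In the notation of Eq. (9), this means $a=\pi^2\beta_c/A^2$. Let $D_r$ be the set of sites with $|x|\le r$. For a set $S$ of sites, let $\partial S$ consist of the sites of $S$ that have a neighbor outside $S$.

**Theorem 1.** *Fix $t<1$, let $A$ be the limit (32), and consider model (2) with $\beta=\beta_c-tA^2/\ln^2\ell$. Set*

$$
R_t=\ell\left[\frac{(1-t)A^2}{\beta_c\ln^2\ell}\right]^{1/q}. \tag{33}
$$

*For every $\varepsilon\in(0,1)$ there are $\delta>0$ and $C<\infty$ such that, for all large $\ell$,*

$$
\sum_{x\in\partial D_r}G_0(x)\ge1-\ell^{-\delta}\qquad\text{for }2\le r\le(1-\varepsilon)R_t, \tag{34}
$$

$$
G_0(x)\ge\ell^{-C}\qquad\text{for }|x|\le(1-\varepsilon)R_t, \tag{35}
$$

$$
G_0(x)\le\exp\left(-\ell^\delta|x|/R_t\right)\qquad\text{for }|x|\ge(1+\varepsilon)R_t. \tag{36}
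$$

Algebraic correlations therefore end sharply at the radius $R_t$. Since $R_t/(\rho R)\to1$, the theorem confirms both the exponent $2/q$ and the amplitude of the radius found in Sec. II. Because $\chi_t\ge1$, it also gives $\xi_t\le[\frac12+o(1)]R_t$.

The second theorem does not use Eq. (32).

**Theorem 2.** *Fix any $\beta>0$ in model (2). There are positive constants $c$, $C$ and $\ell_0>1$ such that, for $\ell,L\ge\ell_0$,*

$$
G_0(x)\le G_\beta(x)\exp\left[-c\,(|x|/\ell)^q\ln|x|\right]\qquad\text{for }8\le|x|\le\ell, \tag{37}
$$

$$
\frac1{\ln L}\int_{\ell_0}^L\frac{d\ell}{\ell}\left[\frac{\xi_t(\ell)}{\ell\,(\ln\ell)^{-1/q}}\right]^q\le C. \tag{38}
$$

The bound (37) has the form of Eq. (30). If $G_\beta(x)=|x|^{-\eta+o(1)}$, it forces $\ell^\eta G_0(x)\to0$ at fixed $|x|/\ell\in(0,1]$. This excludes the scaling form $G_0\approx\ell^{-\eta}\mathcal G(x/\ell)$ of Refs. [5,6].

The bound (38) excludes $\xi_t\sim\ell$. It allows a law $\xi_t\sim\ell(\ln\ell)^{-\kappa}$ only if $\kappa\ge1/q$, and Eq. (31) saturates this inequality.

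The proofs are in Appendices C and D.

## V. Conclusions

We have determined the TSS limit at the BKT transition. The essential singularity compresses the crossover to the normal gas into a layer of relative width $1/\ln\ell$. Inside it the phase is a Gaussian field with a free edge, and the trap profile survives in the local field renormalization. The result, Eq. (22), covers any pair of points, any $q$, and the whole critical window.

The solution derives the exponent $\kappa=2/q$ and the universality proposed in Refs. [4,5]. It also gives the crossover around half filling, and it corrects the size dependence of $\xi_t$ for $\mu>0$ and in the QLRO phase.

For the XY model, the position of the edge and the upper bounds on $\xi_t$ are theorems. The closed form (22), the corresponding lower bounds on $\xi_t$, and all statements on the BH model rest on the RG.

The approach to the limit is logarithmically slow. At $T_c$ the relative width of the edge is $w/R=2/(q\lambda)$, which is not negligible for the sizes $\ell\le32$ of Ref. [5]. A rounded tail should be expected there. A direct test is to check that the tail steepens as $\ell$ grows, at a rate proportional to $q\ln\ell$ in the variable $r/R$. Another is to look for the maximum of $G_0$ on a ring when $\mu>0$.

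## Appendix A: Solution of the flow equations

Since $F(v)=v^2-v^3+O(v^4)$, the variable $V=v\sqrt{F(v)/v^2}=v-v^2/2+\ldots$ is regular at $v=0$. It satisfies $Q=u^2-V^2$. Equation (7) gives

$$
\frac{dV}{dl}=\frac{F'}{2V}\frac{dv}{dl}=-u^2\frac vV. \tag{A1}
$$

Introduce a new flow parameter by $d\omega/dl=v/V=1+v/2+O(v^2)$. Then, exactly,

$$
\frac{dV}{d\omega}=-u^2,\qquad \frac{du}{d\omega}=-uV. \tag{A2}
$$

The solution is $u=\sqrt Q/\sin(\sqrt Q\omega)$ and $V=\sqrt Q\cot(\sqrt Q\omega)$. It starts at $\omega_0=1/V_0+O(Q)$. After a finite initial rescaling we may take the initial values $V_0$ and $v_0$ to be small and positive.

We need two integrals along the flow, for $|V|\le V_0$. The first follows from Eq. (7):

$$
\int_0^lv\,dl'=\ln(u_0/u). \tag{A3}
$$

For the second, use $u^2=Q+F(v)$ to write any regular term of order $u^2$ or $v^2$ as $u^2g(v)+O(Q)$. Its integral is

$$
\int_v^{v_0}\frac{g(v')\,dv'}{1+v'f(v'^2)}+O(Ql)=\text{const}+O(v)+O(Ql). \tag{A4}
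$$

In the TSS limit $Ql=O(1/\lambda)$, and the initial couplings depend on position only at order $\lambda^{-2}$.

Applying Eqs. (A3) and (A4) to $d\omega/dl$ gives the last relation in Eq. (11). Applying them to Eq. (8) gives Eq. (12). Finally, $V$ reaches $-V_0$ at $\omega=\pi/\sqrt Q-\omega_0$, where $u=u_0$. This gives Eq. (13).

## Appendix B: Corrections to the Gaussian limit

We measure lengths in units of $R$ and expand around the Gaussian theory with a free edge at $r_*$. The insertion $e^{i\theta(z)-i\theta(z')}$ shifts the field by

$$
\varphi(y)=i[\mathcal N(y,z)-\mathcal N(y,z')].
$$

Let $\tilde\varphi$ be the harmonic conjugate of $\varphi$ that vanishes on the edge.

A vortex of fugacity $u/4\pi$ at $y$ interacts with its image. Its weight is $(u/4\pi)\sigma(y)^{-2}$, where $\sigma(y)=(\rho^2-|y|^2)/\rho$ for a disc of radius $\rho$. The insertion multiplies this weight by $e^{\pm2\pi K\tilde\varphi(y)}$, according to the sign of the vortex.

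The normalization of the fugacity follows from the Kosterlitz equation $dK_l^{-1}/dl=4\pi^3(u/4\pi)^2$. With $K_l=K(1+v/2)$, this reproduces $dv/dl=-u^2$.

To first order in the couplings,

$$
\delta\ln G=-\frac K4\int d^2y\;v\,(\nabla\varphi)^2+\int d^2y\,\frac{u}{2\pi\sigma^2}\left[\cosh(2\pi K\tilde\varphi)-1\right]. \tag{B1}
$$

Near each insertion, the first integral gives $(v/16)\ln(1/\epsilon)$. This cancels the residual dependence of $Z$ on $\epsilon$, in agreement with Eq. (8). The second integrand is bounded there, because $\tilde\varphi$ is imaginary. By Eq. (14), the region away from the edge therefore contributes $O(1/\lambda)$.

At a small distance $d$ from the edge we have $\sigma\approx2d$, $(\nabla\varphi)^2\approx k^2$ and $\tilde\varphi^2\approx k^2d^2$, where $k=\partial_\parallel\varphi$. Using $\pi K=2$, the contribution of this region is

$$
\frac K2\oint k^2\int dd\,\left(u-\frac v2\right). \tag{B2}
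$$

Moving a free edge inward by $\delta r$ removes a strip from the action, and changes $\ln G$ by $\frac K2\,\delta r\oint k^2$. Restoring lattice units and inserting Eq. (17), we see that Eq. (B2) is an inward displacement

$$
\delta r=\frac32\int_w^R\frac{w}{d}\,dd+O(w)=\frac32\,w\ln\lambda+O(w). \tag{B3}
$$

The relative corrections to the integrand are $O(d/R)$ and $O(w/d)$, the latter up to powers of $\ln(d/w)$. They include the higher orders in the couplings, and both integrate to $O(w)$. Combining Eqs. (16) and (B3) gives Eq. (18).

A related effect of a bulk marginal operator near a boundary is known for open spin chains [14].

## Appendix C: Proof of Theorem 1

We use three standard facts, valid for arbitrary nonnegative couplings; see also Ref. [17].

(a) Correlations are nonnegative and nondecreasing in every coupling [15].

(b) Let $S$ be finite, with $x\in S$ and $y\notin S$. Let $G^S$ be computed using only the bonds inside $S$. The Lieb-Rivasseau inequality [16] states that

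$$
G(x,y)\le\sum_{x'\in\partial S}G^S(x,x')\,G(x',y). \tag{C1}
$$

(c) $G(x,y)\ge G(x,x')G(x',y)$. To see this, fix $\theta_{x'}=0$ by a global rotation. Ginibre's inequality [15] gives $\langle\cos\theta_x\cos\theta_y\rangle\ge\langle\cos\theta_x\rangle\langle\cos\theta_y\rangle$. Given the cosines, the signs of the sines form an Ising ferromagnet, so $\langle\sin\theta_x\sin\theta_y\rangle\ge0$.

*Homogeneous estimates.* Let $S$ be the disc $D_r$, or the square of half-side $r$ centered at the origin. Set $\phi_\beta(S)=\sum_{x\in\partial S}G^S_\beta(0,x)$. Iterating (b) gives $G_\beta(ne_1)\le\phi_\beta(S)^k$ whenever $kr<n$. Letting $n\to\infty$ with the largest such $k$, we obtain

$$
\phi_\beta(S)\ge e^{-rm(\beta)}. \tag{C2}
$$

By (c), $G_\beta(ne_1)^k\le G_\beta(kne_1)$, hence $G_\beta(ne_1)\le e^{-nm(\beta)}$. For $x=(n,j)$, reflection symmetry and (c) give $G_\beta(x)^2\le G_\beta(2ne_1)$. The square $\Lambda_n$ of half-side $n$ has $8n$ boundary sites, so by (a)

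$$
\phi_\beta(\Lambda_n)\le8n\,e^{-nm(\beta)}. \tag{C3}
$$

*Local couplings.* At the radius $yR_t$, the coupling in Eq. (2) equals

$$
\beta_c-\frac{A^2[s_y+o(1)]}{\ln^2\ell},\qquad s_y=t+(1-t)y^q.
$$

If $s_y>0$, Eq. (32) shows that the corresponding mass is $\ell^{-1/\sqrt{s_y}+o(1)}$. Let $\beta_-$ and $\beta_+$ be the couplings at $y=1-\varepsilon/2$ and $y=1+\varepsilon/4$. There $s_y<1$ and $s_y>1$, respectively. For some $\delta>0$ and all large $\ell$,

$$
m(\beta_-)\le\ell^{-1-\delta},\qquad m(\beta_+)\ge\ell^{-1+2\delta}. \tag{C4}
$$

If $s_y\le0$, the first bound follows from the monotonicity of $m$. For large $\ell$ we also have $R_t\le\ell$ and $R_t=\ell^{1-o(1)}$.

*Lower bounds.* For $r\le(1-\varepsilon)R_t$, every coupling in $D_r$ is at least $\beta_-$. By (a), (C2) and (C4), the sum in Eq. (34) is at least $e^{-rm(\beta_-)}\ge1-\ell^{-\delta}$.

Next let $1\le n\le\varepsilon R_t/8$. A square of half-side $n$ centered in $D_{(1-\varepsilon)R_t}$ has all its couplings at least $\beta_-$. By (C2), $\phi_{\beta_-}(\Lambda_n)\ge1/2$. Lattice symmetry then provides a site $x'=(n,j)$ with $G^{\Lambda_n}_{\beta_-}(0,x')\ge1/(16n)$. Applying (a) and (c) to this square and its mirror image gives

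$$
G(x,x+2ne)\ge(16n)^{-2} \tag{C5}
$$

for any lattice unit vector $e$, provided both points lie in $D_{(1-\varepsilon)R_t}$.

Any site of this disc can be reached from the origin by a horizontal and a vertical segment inside it. This takes $O(1/\varepsilon)$ steps of the form (C5) and at most two unit steps. By (a), the correlation across a unit step is bounded below by a positive constant. Multiplying the bounds with (c) proves Eq. (35).

*Upper bound.* Take $n=\lfloor\varepsilon R_t/8\rfloor$. Consider a square of half-side $n$ whose center is at distance at least $(1+\varepsilon/2)R_t$ from the origin. It lies outside the radius $(1+\varepsilon/4)R_t$, so all its couplings are at most $\beta_+$. By (a), (C3) and (C4), its boundary sum is at most $\exp(-\ell^\delta)$ for large $\ell$.

Start from a site with $|x|\ge(1+\varepsilon)R_t$ and iterate (b) with these squares. Each step reduces the distance from the origin by less than $\varepsilon R_t/4$. The number of allowed steps is therefore at least

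$$
\frac{|x|-(1+\varepsilon/2)R_t}{\varepsilon R_t/4}\ge\frac{|x|}{R_t}.
$$

Bounding the last correlation by one proves Eq. (36). ∎

## Appendix D: Proof of Theorem 2

We work in a finite box large enough to contain all the squares used below. The constants do not depend on the box, and $c$, $C$ may change from line to line.

*A correlation inequality.* For an integer vector $\mathbf n$ indexed by the sites, let $\Phi(\mathbf n)=\langle\cos(\mathbf n\cdot\theta)\rangle$. Following Ginibre [15], take two replicas and write them as $\phi+\psi$ and $\phi-\psi$. This substitution preserves the uniform measure. It gives $\Phi(\mathbf n)\Phi(\mathbf n')=\mathcal K(\mathbf n+\mathbf n',\mathbf n-\mathbf n')$, where

$$
\mathcal K(\mathbf k,\mathbf k')=\frac1{\mathcal Z^2}\int d\phi\,d\psi\,\cos(\mathbf k\cdot\phi)\cos(\mathbf k'\cdot\psi)\,\exp\Big[2\sum_e\beta_e\cos\nabla_e\phi\,\cos\nabla_e\psi\Big]
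$$

and $\mathcal Z$ is the partition function.

Expanding the exponential shows that $\mathcal K$ is positive semidefinite. Moreover $\mathcal K(\mathbf k,\mathbf k)=\Phi(\mathbf k)$, so $\Phi\ge0$. The Cauchy-Schwarz inequality yields

$$
\Phi(\mathbf n+\mathbf n')\,\Phi(\mathbf n-\mathbf n')\ge\Phi(\mathbf n)^2\,\Phi(\mathbf n')^2. \tag{D1}
$$

This is the XY form of the inequality of Regev and Stephens-Davidowitz [18]. In Ref. [9], consequences of that inequality are used to bound the temperature response of a height variance. We apply it to the spin correlation.

*Response to one coupling.* Fix $x\ne0$ and write $G=G_0(x)$. For an oriented bond $e=(y,y')$, let $\nabla_e\theta=\theta_y-\theta_{y'}$ and define

$$
C_e=\langle\cos\nabla_e\theta\,\cos(\theta_x-\theta_0)\rangle,\quad S_e=\langle\sin\nabla_e\theta\,\sin(\theta_x-\theta_0)\rangle,\quad E_e=\langle\cos\nabla_e\theta\rangle.
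$$

Then $C_e\ge0$ and $0\le E_e\le1$, and Eq. (D1) reads $C_e^2-S_e^2\ge G^2E_e^2$. Set $j_e=\beta_eS_e/G$. Since $\beta_e\le\beta$,

$$
\frac{\partial\ln G}{\partial\beta_e}=\frac{C_e}G-E_e\ge\sqrt{E_e^2+j_e^2/\beta_e^2}-E_e\ge\Psi(j_e), \tag{D2}
$$

where $\Psi(j)=\sqrt{1+j^2/\beta^2}-1$ is even, convex and nonnegative.

Integration by parts in $\theta_y$ gives $\sum_{y'}j_{(y,y')}=\delta_{yx}-\delta_{y0}$. Thus $j$ is a unit flow from $x$ to the origin.

We now use the cutset argument of Nash-Williams [19]. Let $|x|\ge8$ and $n=\lfloor|x|/4\rfloor$. For each $0\le k<n$, the $N_k=4(2k+1)$ bonds leaving the square $x+\Lambda_k$ carry total flow one. These sets of bonds are disjoint. Jensen's inequality gives

$$
\sum_{e\subset x+\Lambda_n}\frac{\partial\ln G}{\partial\beta_e}\ge\sum_{k=0}^{n-1}N_k\,\Psi(1/N_k)\ge c\ln|x|. \tag{D3}
$$

*The far tail.* Choose $M\ge1$ such that $\beta_e\le1/4$ for $r_e\ge M\ell/3$. The correlation across an isolated bond is at most $\beta_e/2$. In this region, Eq. (C1), applied to a site and its four neighbors, therefore gains a factor $1/2$ per step. For large $\ell$,

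$$
G_0(x)\le2^{-|x|/2}\qquad\text{for }|x|\ge M\ell. \tag{D4}
$$

In particular, $1\le\chi_t\le C\ell^2$.

*Response to the trap size.* We have $\ell\,\partial_\ell\beta_e=\beta qW_e/(1+W_e)^2\ge0$, where $W_e=(r_e/\ell)^q$. The bonds in Eq. (D3) satisfy $|x|/2\le r_e\le3|x|/2$. All other bonds contribute nonnegative terms, by Eq. (D2). Hence

$$
\ell\,\partial_\ell\ln G_0(x)\ge c\,(|x|/\ell)^q\ln|x|\qquad\text{for }8\le|x|\le M\ell. \tag{D5}
$$

Integrating over the trap size from $\ell$ to infinity gives Eq. (37) in the box.

Let $\mathbb E$ denote the average over $x$ with weight $G_0(x)/\chi_t$. Keeping only the sites with $\sqrt\ell\le|x|\le M\ell$, Eq. (D5) gives

$$
\ell\,\partial_\ell\ln\chi_t\ge c\ln\ell\,\left\{\mathbb E\left[(|x|/\ell)^q\right]-2\ell^{-q/2}\right\}. \tag{D6}
$$

The last term bounds the contribution of the omitted sites for large $\ell$, using Eq. (D4) for the distant ones. Since $q\ge2$, Jensen's inequality gives $\mathbb E|x|^q\ge(2\xi_t)^q$. Therefore

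$$
(\xi_t/\ell)^q\ln\ell\le C\,(1+\ell\,\partial_\ell\ln\chi_t). \tag{D7}
$$

Integrating with the measure $d\ell/\ell$, and using $1\le\chi_t\le C\ell^2$, gives Eq. (38) in the box. Both bounds pass to infinite volume, by monotone convergence of $G_0$ and the uniform bound (D4). ∎
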